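\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cw}{\curlywedge}
\newcommand{\lie}{\mathsterling}
\newcommand{\ba}{\mathsf{a}}
\newcommand{\bF}{\mathsf{f}}
\newcommand{\bbF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\title{Renormalized covariant phase space for semi-classical gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symplectic form of semi-classical gravity has been proposed to be the gravitational symplectic form plus the Berry curvature of the matter state. In the continuum, this Berry curvature generally diverges when the metric is varied. In this note we construct its renormalized version. It is the unique two-form which is determined by the data near a Cauchy slice, equals the Berry curvature when the metric is fixed there, and evolves with the renormalized stress tensor. The resulting semi-classical symplectic form is finite, closed, and independent of the slice and of the renormalization scheme. The construction covers spatially compact metric variations and uses three properties of the matter theory, all of which are theorems for a free scalar in more than two dimensions. It also applies to mixed states. For any subregion of any solution, we obtain a conserved pairing between interior variations and arbitrary variations, and a Hollands-Iyer-Wald identity, with no reference state and no expansion in the back-reaction. We also show that the subregion connection previously built from the Connes cocycle is equal to the global Berry connection.
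\end{abstract}

\section{Introduction}

In the covariant phase space formalism \cite{CW,LW}, the symplectic structure and the charges of a gravitational theory are obtained directly on its space of solutions. The formalism underlies the Noether charge derivation of black hole entropy \cite{IW}, the canonical energy criterion for stability \cite{HW13}, and the relations between entanglement and gravitational dynamics in AdS/CFT \cite{FGHMV,LLOSV}. Many questions about black holes involve quantum matter, and are posed in terms of the semi-classical Einstein equation
\begin{equation}\label{sce}
G_{ab}+\Lambda g_{ab}+\cdots=8\pi G_N\langle T_{ab}\rangle .
\end{equation}
Here $\langle T_{ab}\rangle$ is renormalized, and the dots stand for the local curvature terms that accompany renormalization.

Bhattacharya and Parrikar \cite{BP} extended the formalism to this equation. Given a family of solutions $(g(\lambda),\psi(\lambda))$, they add the Berry curvature of $\psi(\lambda)$ to the gravitational symplectic form. Using formal unitary evolution and path integrals, they show that the sum is slice independent and obeys the Hollands-Iyer-Wald identity. They also propose a version for subregions, valid perturbatively around a black hole in the Hartle-Hawking state, and apply it in \cite{BP2}. They ask for a non-perturbative subregion construction and for its boundary dual.

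A Berry curvature requires all the states $\psi(\lambda)$ to lie in one Hilbert space. In the continuum they do not, because the short-distance structure of a state depends on the metric. Relatedly, evolution between general slices is not unitarily implementable in more than two dimensions \cite{Helfer,TV}. We show in appendix \ref{app} that the Berry curvature of a free scalar in a four-dimensional cosmology diverges quadratically. The symplectic form therefore has to be renormalized along with equation \eqref{sce}, and one has to show that its properties survive.

We do this by continuing the family of metrics into the past of the slice $\Sigma$ so that it becomes independent of $\lambda$ near an earlier slice $\Sigma_-$. There the states do share a Hilbert space, and have a finite Berry curvature $\bF^0_{\Sigma_-}$. With $\hat g$ the continued metric and $\hat\epsilon$ its volume form, we set
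\begin{equation}\label{intro}
\bbF_\Sigma=\Omega_\Sigma+\bF_\Sigma,\qquad
\bF_\Sigma=\bF^0_{\Sigma_-}-\frac12\int_{\Sigma_-}^{\Sigma}\delta\big(\hat\epsilon\,\langle T^{ab}\rangle_{\hat g}\big)\cw\delta\hat g_{ab},
\end{equation}
where $\Omega_\Sigma$ is the gravitational symplectic form. Every term is finite. Our main result is that $\bF_\Sigma$ does not depend on the continuation, and is the only extension of the Berry curvature that is local in time and evolves with the renormalized stress tensor. The form $\bbF_\Sigma$ is closed, scheme independent and, on solutions, slice independent and degenerate along gauge directions. The proofs apply to a free scalar on any globally hyperbolic spacetime of dimension $D>2$, with spatially compact metric variations. In a closed universe the last condition is automatic.

The construction does not need a pure state, so it can be carried out inside the domain of dependence of a subregion $r$. This gives a pairing $\bbF_r(v,w)$ between a variation $v$ localized in $r$ and a completely arbitrary variation $w$, computed from the data in the subregion alone. We extend it to the variation $V_\zeta$ generated by any vector field $\zeta$, and find
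\begin{equation}
-\bbF_r(V_\zeta,w)=\int_{\partial r}\chi_\zeta(w)
\end{equation}
around every solution, where $\chi_\zeta$ is the usual charge variation. This also corrects the subregion proposal of \cite{BP}, whose matter term turns out to be the Berry curvature of the whole slice. In AdS/CFT, assuming the standard dictionary, our subregion form is dual to the Kirillov-Kostant form of the boundary density matrix.

Several ingredients come from earlier work. The deformation of spacetime is due to Fulling, Narcowich and Wald \cite{FNW}. The response of the quantum field to a metric perturbation is taken from Brunetti, Fredenhagen and Verch \cite{BFV} and from Hollands and Wald \cite{HW05}; the latter paper supplies the hard analytic input. The link between renormalized currents and geometric phases of scattering operators is familiar in external field electrodynamics \cite{LM,DM}. Variational and Hamiltonian formulations of semi-classical gravity appear in \cite{KRD,ABCM}, and an effective covariant phase space related to Berry curvature is developed in \cite{thesis}. Boundary duals of the classical entanglement wedge symplectic form were proposed in \cite{Kirklin,Czech}. To our knowledge, a symplectic form for the renormalized equation \eqref{sce} has not been constructed before.

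Section \ref{sec:prelim} collects the results that we use. Section \ref{sec:global} constructs the renormalized form on complete slices, section \ref{sec:sub} treats subregions, and section \ref{sec:cft} discusses the boundary dual. Appendix \ref{app} works out the cosmological example.

\section{Preliminaries}\label{sec:prelim}

We consider families of metrics and states labeled by a finite-dimensional manifold $\cP$, with coordinates $\lambda^i$ and exterior derivative $\delta$. For one-forms on $\cP$ we write $(\alpha\cw\beta)(v,w)=\alpha(v)\beta(w)-\alpha(w)\beta(v)$. Throughout, $v$ and $w$ denote variations, and
\begin{equation}
h_{ab}=\delta_vg_{ab},\qquad k_{ab}=\delta_wg_{ab}.
\end{equation}
The signature is mostly plus, $\epsilon$ is the volume form, and $\zeta^a\epsilon_a=i_\zeta\epsilon$. Cauchy slices are smooth and spacelike. The region between two slices is oriented so that $\int_\Sigma^{\Sigma'}d\alpha=\int_{\Sigma'}\alpha-\int_\Sigma\alpha$. A family is \emph{spatially compact} if, locally in $\cP$, the metric is independent of $\lambda$ outside a compact subset of each such region. Equation \eqref{sce} is imposed only where we say so.

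\subsection{The gravitational symplectic form}

Let $L$ be a covariant Lagrangian for the metric, possibly with higher curvature terms. Write
\begin{equation}
\delta L=\cE^{ab}\delta g_{ab}+d\theta,\qquad \cE^{ab}=\tfrac12E^{ab}\epsilon,\qquad \Omega_\Sigma=\int_\Sigma\delta\theta .
\end{equation}
In Einstein gravity $E^{ab}=-(G^{ab}+\Lambda g^{ab})/8\pi G_N$. From $\delta^2L=0$ we get, for a spatially compact family,
\begin{equation}\label{gravbal}
\Omega_{\Sigma'}-\Omega_\Sigma=-\int_\Sigma^{\Sigma'}\delta\cE^{ab}\cw\delta g_{ab}.
\end{equation}

Let $\zeta^a$ be a $\lambda$-independent vector field and $V_\zeta$ the variation generated by its flow. For any symmetric tensor $S^{ab}(\lambda)$, define
\begin{equation}\label{N}
N_\zeta[S]=\delta\big(S^{ab}\zeta_b\,\epsilon_a\big)-\tfrac12S^{ab}\delta g_{ab}\,i_\zeta\epsilon .
\end{equation}
The off-shell identity of Iyer and Wald \cite{IW,HW13} then reads
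\begin{equation}\label{IW}
-\delta\theta(V_\zeta,w)=d\chi_\zeta(w)-N_\zeta[E](w),\qquad \chi_\zeta=\delta Q_\zeta-i_\zeta\theta,
\end{equation}
where $Q_\zeta$ is the Noether charge form.

\subsection{Quantum matter on a family of spacetimes}\label{sec:axioms}

We describe a state by its expectation values $\omega(O)=\langle O\rangle$, and use the following properties of the matter theory.

\begin{enumerate}
\item[(Q1)] \emph{Local covariance and the time-slice property.} Each globally hyperbolic metric $g$ is assigned, locally and covariantly, a $*$-algebra $\cA(g)$, a class of states, and a conserved stress tensor with smooth expectation values. Each observable is localized in a compact set, and spacelike separated observables commute. If two metrics agree near a common Cauchy slice, the identification of observables near that slice extends to an isomorphism of the algebras. These isomorphisms take smooth families of states to smooth families.
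\end{enumerate}
For compactly supported $h_{ab}$, let
\begin{equation}
B(h)=\frac12\int\epsilon\,T^{ab}h_{ab}\in\cA(g).
\end{equation}
Identify $\cA(g+sh)$ with $\cA(g)$ using a slice to the past of $h$. Let $\delta^{\rm ret}_hO$ be the $s$-derivative at $s=0$ of a locally constructed observable $O$ under this identification, with its smearing tensors held fixed.
\begin{enumerate}
\item[(Q2)] \emph{The stress tensor generates metric perturbations.} If $O$ is localized near a Cauchy slice to the future of $h$, then
\begin{equation}\label{Q2}
\delta_h^{\rm ret}O=i[O,B(h)].
\end{equation}
\item[(Q3)] \emph{Reciprocity.} For all compactly supported $h$ and $k$, including overlapping ones,
\begin{equation}\label{Q3}
\delta_h^{\rm ret}B(k)-\delta_k^{\rm ret}B(h)=i[B(k),B(h)].
\end{equation}
\end{enumerate}

With finitely many degrees of freedom, equations \eqref{Q2} and \eqref{Q3} are first order time-dependent perturbation theory. In field theory, equation \eqref{Q3} is a real condition on the contact terms introduced by renormalization.

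All three properties are established for a free scalar of any mass and curvature coupling in $D>2$. The algebra is the Wick polynomial algebra, the states are Hadamard, and smooth families are understood in the sense of \cite{HW01}. The time-slice property is proved in \cite{CF}. Equation \eqref{Q2} is the formula for the relative Cauchy evolution \cite{BFV,HW05}. Finally, Hollands and Wald \cite{HW05} prove that in $D>2$ there is a renormalization prescription satisfying their condition T11b, and that its stress tensor is conserved. That condition writes $\delta_h^{\rm ret}B(k)$ as a retarded product of $B(k)$ and $B(h)$, plus the Wick polynomial given by the second metric variation of the action. The second term is symmetric in $h$ and $k$, and the antisymmetric part of the retarded product is the commutator. This gives equation \eqref{Q3}.

We will abbreviate
\begin{equation}
\cT^{ab}=\tfrac12\langle T^{ab}\rangle\,\epsilon,
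\end{equation}
so that the semi-classical Einstein equation is $\cE^{ab}+\cT^{ab}=0$.

\subsection{Berry curvature on a fixed spacetime}\label{sec:berry}

We need a description of the Berry curvature in terms of expectation values. Fix the metric, and represent a state $\omega$, pure or mixed, by a unit vector $\psi$, for example through the GNS construction. Let $\cK_\psi$ be the closure of the real vector space $\{X\psi:X=X^\dagger\in\cA\}$. We call a variation $v$ of the state \emph{inner} if there is an $\eta_v\in\cK_\psi$ such that
\begin{equation}\label{inner}
\delta_v\omega(O)=-2\im\langle O\psi|\eta_v\rangle\qquad\text{for all Hermitian }O\in\cA .
\end{equation}
This is the change produced by $\delta_v\psi=i\eta_v$. For two inner variations, set
\begin{equation}\label{f0}
\bF^0(v,w)=-2\im\langle\eta_v|\eta_w\rangle .
\end{equation}
This does not depend on the choice of $\eta_v$. Indeed, by equation \eqref{inner} the difference of two choices has a real inner product with all of $\cK_\psi$, and in particular with $\eta_w$.

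If $\psi(\lambda)$ is a smooth family of unit vectors with $-i\delta\psi\in\cK_\psi$, then $\bF^0$ is its Berry curvature:\footnote{Our sign for $\ba$ is opposite to that of \cite{BP}. It gives $\bF^0=\delta p\cw\delta q$ on coherent states, matching the sign of $\delta\theta$.}
\begin{equation}\label{berry}
\bF^0=\delta\ba,\qquad\ba=i\langle\psi|\delta\psi\rangle .
\end{equation}
If $\eta_v=X\psi$ with $X\in\cA$ Hermitian, we call $X$ a \emph{generator} of $v$. In that case
\begin{equation}\label{KKS}
\delta_v\omega(O)=i\omega([O,X]),\qquad\bF^0(v,w)=\delta_w\omega(X),
\end{equation}
which is the Kirillov-Kostant form on a unitary orbit.

For the usual pure states, every variation is inner. More precisely, let $\psi$ lie in an irreducible Fock representation and be an analytic vector for each smeared field $\phi(u)$. This holds for Gaussian states and for field polynomials acting on them. Then
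\begin{equation}\label{Kpure}
\cK_\psi=\{\eta:\im\langle\psi|\eta\rangle=0\},
\end{equation}
which contains $-i\delta\psi$ for every differentiable family of unit vectors. To see this, suppose $\eta$ has a real inner product with all of $\cK_\psi$. The real-analytic functions $\langle\psi|e^{it\phi(u)}\eta\rangle$ and $\langle\eta|e^{it\phi(u)}\psi\rangle$ of $t$ then have the same Taylor series, and so agree. The Weyl operators span a weakly dense set of bounded operators, so $|\eta\rangle\langle\psi|=|\psi\rangle\langle\eta|$, and $\eta$ is a real multiple of $\psi$. A closed real subspace is its own double complement with respect to $\im\langle\cdot|\cdot\rangle$, which gives equation \eqref{Kpure}.

\section{Covariant phase space with renormalized matter}\label{sec:global}

In this section we extend $\bF^0$ to families in which the metric varies. We first state the result, and then derive it from one identity for the scattering of matter off a metric perturbation.

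\subsection{The renormalized Berry curvature}

Let $(g(\lambda),\omega(\lambda))$ be a smooth, spatially compact family, and $\Sigma$ a Cauchy slice. A \emph{past deformation} at $\Sigma$ is a spatially compact family $\hat g(\lambda)$ which equals $g(\lambda)$ near $\Sigma$ and to its future, and is independent of $\lambda$ near an earlier Cauchy slice $\Sigma_-$. One exists near any point $\lambda_0\in\cP$. Take a Cauchy time function $t$ with $\Sigma$ as a level set, and put
\begin{equation}
\hat g(\lambda)=g(\lambda_0)+\beta(t)\big(g(\lambda)-g(\lambda_0)\big),
\end{equation}
where $\beta$ rises from $0$ near $\Sigma_-$ to $1$ near $\Sigma$. Between the slices this is a small, compactly supported change of $g(\lambda_0)$, so the level sets of $t$ remain Cauchy. The deformation need not satisfy any Einstein equation. Future deformations are defined in the same way.

By (Q1), $\omega(\lambda)$ determines a state on $\hat g(\lambda)$, with stress tensor $\hat\cT^{ab}$. Its restriction to a neighborhood of $\Sigma_-$ is a family of states $\omega_-(\lambda)$ on one fixed algebra. We call the original family \emph{admissible} if, locally in $\cP$ and for some slice and some past deformation, $\omega_-(\lambda)$ is represented by a smooth family of unit vectors with $-i\delta\psi\in\cK_\psi$.

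For example, when the slices are compact, the pure Gaussian Hadamard states of a fixed metric all lie in one Fock space, because their two-point functions differ by smooth kernels \cite{Waldbook}. By equation \eqref{Kpure}, any smooth family of metrics with pure Gaussian Hadamard states is then admissible, and so are its finite-particle excitations. Admissible families of mixed states are obtained by acting with unitaries generated by elements of the algebra.

Our main result is the following. \emph{There is exactly one way to assign a two-form $\bF_\Sigma$ on $\cP$ to each admissible family and each Cauchy slice, such that:}
\begin{enumerate}
\item[(a)] \emph{$\bF_\Sigma$ depends only on the family in an arbitrarily small neighborhood of $\Sigma$;}
\item[(b)] \emph{$\bF_\Sigma=\bF^0$ if the metric is independent of $\lambda$ near $\Sigma$;}
\item[(c)] \emph{for $\Sigma'$ to the future of $\Sigma$,}
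\begin{equation}\label{bal}
\bF_{\Sigma'}-\bF_\Sigma=-\int_\Sigma^{\Sigma'}\delta\cT^{ab}\cw\delta g_{ab}.
\end{equation}
\end{enumerate}
\emph{This form is closed, and for every past deformation it is given by}
\begin{equation}\label{def}
\bF_\Sigma=\bF^0_{\Sigma_-}-\int_{\Sigma_-}^\Sigma\delta\hat\cT^{ab}\cw\delta\hat g_{ab}.
\end{equation}
Here $\bF^0_{\Sigma_-}$ is the form \eqref{f0} of the family $\omega_-$. It is built from an inner product of normalizable vectors, and the second term is the integral of a smooth form over a compact set. Both are finite.

\subsection{Scattering off a metric perturbation}\label{sec:scatter}

Suppose that a smooth, spatially compact family has $\delta g=0$ near two slices $\Sigma_-$ and $\Sigma_+$. We claim that a variation is inner at $\Sigma_-$ if and only if it is inner at $\Sigma_+$, and that on inner variations
\begin{equation}\label{scatter}
\bF^0_{\Sigma_+}-\bF^0_{\Sigma_-}=-\int_{\Sigma_-}^{\Sigma_+}\delta\cT^{ab}\cw\delta g_{ab}.
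\end{equation}

To see this, work at a point $(g,\omega)$ of the family. By (Q1) we may set $h$ and $k$ to zero outside the region between the slices, so that they have compact support. The algebras of nearby metrics can be identified with $\cA(g)$ at either slice. This gives two linear functionals $\delta_v^-\omega$ and $\delta_v^+\omega$ on $\cA(g)$. Any observable can be represented near $\Sigma_+$, so (Q2) gives
\begin{equation}\label{inout}
\delta_v^+\omega(O)=\delta_v^-\omega(O)+i\omega([O,B(h)]).
\end{equation}
Comparing with equation \eqref{inner}, we may take
\begin{equation}
\eta_v^+=\eta_v^-+B(h)\psi .
\end{equation}
Since $B(h)\psi\in\cK_\psi$, this proves the first claim. Now insert $\eta_v^+$ and $\eta_w^+$ in equation \eqref{f0}, and use equation \eqref{inner} for the two cross terms:
\begin{equation}\label{lhs}
\big(\bF^0_{\Sigma_+}-\bF^0_{\Sigma_-}\big)(v,w)=\delta_w^-\omega(B(h))-\delta_v^-\omega(B(k))+i\omega([B(h),B(k)]).
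\end{equation}

On the other side of equation \eqref{scatter}, the stress tensor changes both because the incoming state changes and because the metric does:
\begin{equation}
\int\delta_v\cT^{ab}\,k_{ab}=\delta_v^-\omega(B(k))+\omega\big(\delta_h^{\rm ret}B(k)\big).
\end{equation}
Antisymmetrizing in $v$ and $w$ and using (Q3), we find
\begin{equation}\label{rhs}
\int\big(\delta\cT^{ab}\cw\delta g_{ab}\big)(v,w)=\delta_v^-\omega(B(k))-\delta_w^-\omega(B(h))+i\omega([B(k),B(h)]).
\end{equation}
This is minus the right hand side of equation \eqref{lhs}, which proves equation \eqref{scatter}.

The same computation shows that (Q3) is necessary. If equation \eqref{Q3} failed by a contact term with non-zero expectation value, that term would appear in equation \eqref{rhs} but not in equation \eqref{lhs}. Conditions (b) and (c) would then be incompatible.

\subsection{The renormalized symplectic form}\label{sec:exist}

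We now show that equation \eqref{def} is independent of the past deformation. Fix a future deformation $\check g$ at $\Sigma$, ending at a slice $\Sigma_+$. Any past deformation $\hat g$ agrees with $\check g$ near $\Sigma$. We can therefore use $\hat g$ before $\Sigma$ and $\check g$ after it, and apply equation \eqref{scatter} to the glued family. Splitting the integral at $\Sigma$ gives
\begin{equation}\label{glue}
\bF^0_{\Sigma_-}-\int_{\Sigma_-}^\Sigma\delta\hat\cT^{ab}\cw\delta\hat g_{ab}
=\bF^0_{\Sigma_+}+\int_\Sigma^{\Sigma_+}\delta\check\cT^{ab}\cw\delta\check g_{ab}.
\end{equation}
The right hand side makes no reference to $\hat g$, so the left hand side is the same for all past deformations. Innerness passes from one past deformation to $\Sigma_+$, and from there to every other past deformation, so all these expressions are defined. A past deformation at one slice is also a past deformation at every later slice, and hence innerness holds for all slices once it holds for one. The local definitions on $\cP$ agree on overlaps, and $\bF_\Sigma$ is well defined.

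The three conditions now follow. Two families which agree near $\Sigma$ can be given the same deformation before $\Sigma$, which proves (a). If $\delta g=0$ near $\Sigma$, we may take $\delta\hat g=0$ everywhere before $\Sigma$, which proves (b). For (c), use one deformation for both $\Sigma$ and $\Sigma'$ and subtract.

For the slice and deformation that appear in the definition of admissibility, equation \eqref{berry} gives
\begin{equation}
\bF_\Sigma=\delta\left(i\langle\psi|\delta\psi\rangle-\int_{\Sigma_-}^\Sigma\hat\cT^{ab}\,\delta\hat g_{ab}\right).
\end{equation}
Thus $\bF_\Sigma$ is closed. The right hand side of equation \eqref{bal} is exact, so the form is closed on every other slice as well.

For uniqueness, take any assignment obeying (a)--(c), and the same slice and deformation. By (a) we may replace the family by the deformed one, which is itself admissible. By (c) we may move to $\Sigma_-$, and there (b) applies. The result is equation \eqref{def}. All other slices are then fixed by (c). This completes the proof of the main result.

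The renormalized semi-classical symplectic form is the closed two-form
\begin{equation}
\bbF_\Sigma=\Omega_\Sigma+\bF_\Sigma .
\end{equation}
Adding equations \eqref{gravbal} and \eqref{bal}, we get
\begin{equation}\label{total}
\bbF_{\Sigma'}-\bbF_\Sigma=-\int_\Sigma^{\Sigma'}\delta\big(\cE^{ab}+\cT^{ab}\big)\cw\delta g_{ab}.
\end{equation}
So $\bbF_\Sigma$ is independent of the slice on any admissible family of solutions. Slices that cross can be compared through a third slice to the past of both. No expansion in $G_N$ has been made.

The form is also independent of the renormalization scheme. A change of scheme shifts $\cT^{ab}$ by the Euler-Lagrange form $\cE^{ab}_{\rm ct}$ of a local Lagrangian $L_{\rm ct}$. In four dimensions, $L_{\rm ct}$ is a combination of $1$, $R$, $R^2$ and $R_{ab}R^{ab}$ \cite{Waldbook}. The same physical theory is then described by $L-L_{\rm ct}$. The first term in equation \eqref{def} does not change. By equation \eqref{gravbal} applied to $L_{\rm ct}$, the second term changes by
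\begin{equation}
-\int_{\Sigma_-}^\Sigma\delta\hat\cE^{ab}_{\rm ct}\cw\delta\hat g_{ab}=\Omega^{\rm ct}_\Sigma,
\end{equation}
since $\delta\hat g=0$ near $\Sigma_-$. This cancels the change $-\Omega^{\rm ct}_\Sigma$ in the gravitational form. The split of $\bbF_\Sigma$ into gravity and matter thus depends on the scheme, while the sum does not, as is the case for the generalized entropy.

\subsection{The renormalized Hollands-Wald identity}\label{sec:HW}

In \cite{BP}, the action of a diffeomorphism on the Berry connection is motivated by a path integral and then adopted as a definition. Here it can be derived. For a spatially compact vector field $\zeta$, we will show that
\begin{equation}\label{fV}
\bF_\Sigma(V_\zeta,w)=\int_\Sigma N_\zeta[\langle T\rangle](w).
\end{equation}

Enlarge the family by one parameter $s$, by pulling back the metric and the state along the flow of $\zeta$. Let $\hat\zeta=\beta\zeta$, which equals $\zeta$ near $\Sigma$ and vanishes near $\Sigma_-$. Pulling back $\hat g(\lambda)$ along the flow of $\hat\zeta$ gives a past deformation of the enlarged family. By covariance, the state on the deformed spacetime is pulled back in the same way. In particular $\omega_-$ is independent of $s$, so the enlarged family is admissible and the first term of equation \eqref{def} drops out. We are left with
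\begin{equation}\label{fV2}
\bF_\Sigma(V_\zeta,w)=\int_{\Sigma_-}^\Sigma\Big(\delta_w\hat\cT^{ab}\,\lie_{\hat\zeta}\hat g_{ab}-\lie_{\hat\zeta}\hat\cT^{ab}\,\hat k_{ab}\Big).
\end{equation}

We drop the hats for a moment. The stress tensor is conserved for every metric, so $\cT^{ab}\lie_\zeta g_{ab}=d(\langle T^{ab}\rangle\zeta_b\epsilon_a)$ throughout the family. Varying this relation, and separately applying Cartan's formula to the top form $\cT^{ab}k_{ab}$, gives
\begin{align}
\delta_w\cT^{ab}\,\lie_\zeta g_{ab}+\cT^{ab}\lie_\zeta k_{ab}&=d\,\delta_w\big(\langle T^{ab}\rangle\zeta_b\epsilon_a\big),\\
\lie_\zeta\cT^{ab}\,k_{ab}+\cT^{ab}\lie_\zeta k_{ab}&=d\,i_\zeta\big(\cT^{ab}k_{ab}\big).
\end{align}
Subtracting, we see that the integrand of equation \eqref{fV2} is $dN_{\hat\zeta}[\langle T\rangle](w)$. There is no contribution from $\Sigma_-$, so Stokes' theorem gives equation \eqref{fV}.

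Combining this with equation \eqref{IW}, we obtain
\begin{equation}\label{HWglobal}
\bbF_\Sigma(V_\zeta,w)=\int_\Sigma N_\zeta\big[E+\langle T\rangle\big](w).
\end{equation}
The right hand side vanishes on a family of solutions. Spatially compact diffeomorphisms are therefore null directions of $\bbF_\Sigma$, and since $\bbF_\Sigma$ is closed, they also preserve it. Vector fields that reach a boundary, and so carry a charge, are treated in section \ref{sec:HWsub}.

\section{Subregions beyond perturbation theory}\label{sec:sub}

Let $r$ be an open subset of $\Sigma$ with domain of dependence $D(r)$, and let $\bar r$ be the complementary region. We keep the coordinate location of $r$ fixed as the solution varies. For an entanglement wedge, this is part of the Hollands-Wald gauge condition \cite{HW13}.

\subsection{The cocycle purification}\label{sec:cocycle}

We begin with the proposal of \cite{BP}, in the regulated setting in which it is formulated. The metric is fixed, the Hilbert space is $\mathcal H_r\otimes\mathcal H_{\bar r}$, and the reduced density matrices are invertible. Let $\rho'(\lambda)$ be the density matrix of $\psi(\lambda)$ on $\bar r$, and $\sigma'$ that of a fixed reference state. The proposed subregion connection is the $s\to\infty$ limit of the Berry connection of
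\begin{equation}
\widehat\psi_s=\big(1\otimes\sigma'^{\,is}\rho'^{\,-is}\big)\psi .
\end{equation}

This connection equals the global one for every $s$. Since $\sigma'$ is independent of $\lambda$,
\begin{align}
\langle\widehat\psi_s|\delta\widehat\psi_s\rangle-\langle\psi|\delta\psi\rangle
&=\tr\big(\rho'^{\,1+is}\,\delta\rho'^{\,-is}\big)\nonumber\\
&=-is\int_0^1d\alpha\,\tr\big(\rho'^{\,1+is}\,\rho'^{\,-is\alpha}\,(\delta\log\rho')\,\rho'^{\,-is(1-\alpha)}\big)\nonumber\\
&=-is\tr(\rho'\,\delta\log\rho')=-is\,\delta\tr\rho'=0 .
\end{align}
Its curvature is therefore not determined by the state on $r$. For instance, take $\psi(\lambda)=e^{i\lambda^1X}e^{i\lambda^2Y}\psi$ with $X$ and $Y$ acting on $\bar r$. The state on $r$ is constant, but the curvature at $\lambda=0$ is $i\langle[X,Y]\rangle$, which is generally non-zero.

The argument of \cite{BP} discards the contribution of $\bar r$ because local expectation values there approach those of the reference state. However, the cocycle conserves the modular energy $-\tr\rho'\log\sigma'$, so this limit cannot in general be exchanged with an integral over $\bar r$.

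There is also a limit on what any replacement can achieve. Suppose a two-form on all invertible density matrices $\rho$ of $r$ obeyed equation \eqref{KKS}. That is, suppose $\bF^0(v,w)=\tr(X\delta_w\rho)$ whenever $\delta_v\rho=i[X,\rho]$. Taking $X$ to be a projector onto an eigenvector of $\rho$ gives $v=0$, while $\tr(X\delta_w\rho)$ is non-zero for a suitable $w$. So no such two-form exists. One must either restrict both variations to a unitary orbit, or keep track of the generator $X$ when $w$ is arbitrary. The construction below includes both options.

\subsection{The subregion symplectic form}\label{sec:interior}

We return to the continuum, with a varying metric. Take any background $(g,\omega)$, and deform each variation to the past separately, leaving the background unchanged. We call $v$ an \emph{interior variation} of $r$, with generator $X$, if:
\begin{enumerate}
\item $h$ vanishes outside the causal future and past of a compact subset of $r$;
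\item for a past deformation $\hat h$ carried out inside $D(r)$, with the same support property, $\delta_v^-\omega(O)=i\omega([O,X])$ for all $O$, where $X$ is Hermitian and localized in $D(r)$.
\end{enumerate}
Such a variation changes neither the metric nor the state in $D(\bar r)$.

The second variation $w$ is the derivative of any smooth family. It need not be inner or spatially compact, and it may change the area of $\partial r$, the entanglement across $\partial r$, and the asymptotic charges. The region $D(r)$ is a globally hyperbolic spacetime in its own right. With $r_-$ an earlier Cauchy slice of it, we define
\begin{align}
\bF_r(v,w)&=\delta_w^-\omega(X)-\int_{r_-}^r\Big(\delta_v\hat\cT^{ab}\,\hat k_{ab}-\delta_w\hat\cT^{ab}\,\hat h_{ab}\Big),\label{fr}\\
\bbF_r(v,w)&=\int_r\delta\theta(v,w)+\bF_r(v,w).\label{Fr}
\end{align}
By causality, $\hat h$ and $\delta_v\hat\cT$ have compact support between $r_-$ and $r$, and $\delta_w^-\omega(X)$ depends on $\hat k$ only in a compact set. All terms are therefore finite, and in manipulating them we may multiply $k$ by a cutoff equal to one on a large enough compact set. The definition involves only $X$ and the restrictions of the background and the variations to $D(r)$.

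The pairing \eqref{fr} is independent of the deformations, provided the generator is carried along by equation \eqref{inout}. This means that changing $\hat h$ to $\hat h'$ replaces $X$ by $X+B(\hat h-\hat h')$. To see this, repeat section \ref{sec:scatter} in $D(r)$. The outgoing generator is $X+B(h)$, and equation \eqref{inout} for $w$ gives
\begin{align}
\delta_w^+\omega\big(X+B(h)\big)-\delta_w^-\omega(X)
&=\delta_w^-\omega(B(h))+i\omega\big([X+B(h),B(k)]\big)\nonumber\\
&=\delta_w^-\omega(B(h))-\delta_v^-\omega(B(k))+i\omega([B(h),B(k)]).
\end{align}
This is the right hand side of equation \eqref{lhs}. Equation \eqref{rhs} did not use innerness, so the scattering identity holds again, and with it equations \eqref{glue}, \eqref{bal} and \eqref{total}. In particular, if $v$ and $w$ solve the linearized semi-classical equation, then $\bbF_r(v,w)$ is the same on all Cauchy slices of $D(r)$.

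The pairing agrees with the global form wherever both are defined. Suppose that $v$ and $w$ are tangent to an admissible family, with $v$ interior to $r$. Take $\Sigma_-$ so close to $\Sigma$ that the compact sets above lie in $D(r)$, and choose $r_-$ to coincide with $\Sigma_-$ where it meets them. By equation \eqref{KKS}, equations \eqref{def} and \eqref{fr} then agree term by term. Hence
\begin{equation}\label{restrict}
\bbF_\Sigma(v,w)=\bbF_r(v,w).
\end{equation}
As a consequence, $\bbF_\Sigma(v,w)=0$ whenever $w$ leaves the data in $D(r)$ unchanged. Interior variations of $r$ and of $\bar r$ are symplectically orthogonal, however entangled the two regions are.

Finally, suppose $w$ is also interior, with generator $Y$. Then
\begin{equation}
\delta_w^-\omega(X)=i\omega([X,Y])=-\delta_v^-\omega(Y).
\end{equation}
The first expression does not involve $Y$ and the last does not involve $X$. So $\bbF_r(v,w)$ is antisymmetric and independent of the choice of generators. On an admissible family of solutions whose variations are all interior, $\bbF_r$ is thus a slice-independent two-form determined by the data in $D(r)$, and it is closed by equation \eqref{restrict}.

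\subsection{A non-perturbative subregion Hollands-Wald identity}\label{sec:HWsub}

If $\zeta$ is compactly supported in $D(r)$, then $V_\zeta$ is interior. In the deformation generated by $\hat\zeta$, its generator is $X=0$. The derivation of equation \eqref{fV} placed no condition on $w$, so
\begin{equation}\label{frV}
\bF_r(V_\zeta,w)=\int_rN_\zeta[\langle T\rangle](w)
\end{equation}
for arbitrary $w$.

The expression \eqref{N} contains no derivatives of $\zeta$, and this lets us remove the support condition. For any smooth $\zeta$, define $\bF_r(V_\zeta,w)$ as the limit of $\bF_r(V_{c_n\zeta},w)$, where the cutoffs $0\le c_n\le1$ have compact support in $D(r)$ and tend to one pointwise. If $r$ has compact closure, dominated convergence shows that the limit exists, is independent of the cutoffs, and is given by equation \eqref{frV}. The same holds for $r$ extending to infinity, provided the integral converges absolutely. We define $\bbF_r(V_\zeta,w)$ by equation \eqref{Fr}, with $\zeta$ itself in the gravitational term.

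For $r$ with smooth boundary, equation \eqref{IW} now gives
\begin{equation}
-\bbF_r(V_\zeta,w)=\int_{\partial r}\chi_\zeta(w)-\int_rN_\zeta\big[E+\langle T\rangle\big](w).
\end{equation}
Any contribution from infinity is understood as a limit, with the usual classical fall-off conditions. For any solution and any linearized solution $w$, we conclude that
\begin{equation}\label{HWsub}
-\bbF_r(V_\zeta,w)=\int_{\partial r}\chi_\zeta(w).
\end{equation}
Taking $r=\Sigma$ and $\zeta$ an asymptotic symmetry, the right hand side is the variation $\delta_wH_\zeta$ of the asymptotic charge.

Now let $r$ run from a surface $\gamma$ to infinity, in Einstein gravity. Let $\xi$ be an asymptotic symmetry with $\xi=0$ and $\nabla_a\xi_b=2\pi n_{ab}$ on $\gamma$, where $n_{ab}$ is the binormal. The standard evaluation of $\chi_\xi$ \cite{HW13,LLOSV} gives
\begin{equation}\label{area}
-\bbF_r(V_\xi,w)=\delta_wH_\xi-\frac{\delta_w{\rm Area}(\gamma)}{4G_N}.
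\end{equation}
This has the form of the perturbative identity of \cite{BP}. It now holds around every solution, with no stationary background or reference state, and with no assumption that the stress tensor vanishes in $\bar r$.

When $\zeta$ does not vanish near $\partial r$, the pairing depends on $\zeta$ and not only on the variation it induces in $D(r)$. Section \ref{sec:cocycle} leads us to expect this, and the regulated setting shows what it means. On a fixed Killing wedge with equilibrium state $\sigma$, the boost acts as $\delta\rho=i[\log\sigma,\rho]$. Our limit selects the generator $\log\sigma$, whose Hamiltonian is the boost energy. The same variation is generated by $\log\sigma-\log\rho$, which is the generator of the Connes cocycle in $r$. With that choice,
\begin{equation}
-\tr\big[(\log\sigma-\log\rho)\,\delta_w\rho\big]=\delta_wS(\rho\|\sigma).
\end{equation}
The two Hamiltonians differ by the bulk entanglement entropy.

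\section{The boundary dual of the subregion form}\label{sec:cft}

Unlike the preceding results, this section is conditional on two entries of the AdS/CFT dictionary. The first is that $\bbF_\Sigma$ equals the Berry curvature of the boundary state $\Psi$ \cite{BLS,BP}. The second is subregion duality \cite{JLMS,DHW}: an interior variation $v$ of the entanglement wedge of $R$ does not change the density matrix $\rho_{\bar R}$ of the complement.

Regulate the CFT so that its Hilbert space is a finite-dimensional tensor product, with $\rho_{\bar R}$ invertible. Then $\Psi$ can be viewed as an injective matrix $M$, with $\rho_R=MM^\dagger$ and $\rho_{\bar R}^T=M^\dagger M$. The condition $\delta_v\rho_{\bar R}=0$ says that $M^\dagger\delta_vM$ is anti-Hermitian. It follows that $\delta_vM=iX_RM$ for some Hermitian operator $X_R$ on $R$. Equations \eqref{restrict} and \eqref{KKS} then give
\begin{equation}
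\bbF_r(v,w)=\tr\big(X_R\,\delta_w\rho_R\big).
\end{equation}
If $w$ is also interior, with boundary generator $Y_R$, this becomes
\begin{equation}
\bbF_r(v,w)=i\tr\big(\rho_R\,[X_R,Y_R]\big).
\end{equation}
The subregion symplectic form is therefore dual to the Kirillov-Kostant form on the unitary orbit of $\rho_R$. A relation of this type was found for coherent deformations in \cite{Czech}, using modular Berry transport. Here it includes non-coherent bulk states and their back-reaction.

\section{Discussion}

We have constructed a finite symplectic form for the renormalized semi-classical Einstein equation, shown that its matter part is unique, and localized it to subregions of arbitrary solutions. Some limitations and open questions remain.

\begin{enumerate}
\item We have not constructed $\bbF_\Sigma(v,w)$ for two general variations that both extend to infinity. The algebra of section \ref{sec:global} would be unchanged if (Q2) and (Q3) held for normalizable perturbations of AdS, with $B(h)\psi$ normalizable and the integrals convergent. We have not proved these estimates. They are not needed for equation \eqref{HWsub}. Likewise, our arguments apply to any matter theory obeying (Q1)--(Q3), but we have quoted proofs of these properties only for the free scalar.

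\item As in \cite{BP}, we take families of solutions as given, and we have not shown that gauge directions are the only null directions. Equation \eqref{total} suggests a route. Suppose $v$ vanishes in the past and solves $\delta_v(\cE^{ab}+\cT^{ab})=-j^{ab}$ with a compactly supported source. Then $\bbF_\Sigma(v,w)=\int j^{ab}\delta_wg_{ab}$ on any later slice, for every linearized solution $w$. This is the relation that defines the Peierls bracket \cite{Peierls}. Non-degeneracy, and the role of $\bbF_\Sigma$ in quantizing the metric, thus depend on the existence of retarded solutions of the linearized semi-classical equation.

\item We do not pair two general variations that both act at the entangling surface. Section \ref{sec:cocycle} indicates that this requires data beyond the state of the subregion, presumably edge modes conjugate to the entanglement spectrum. It would be interesting to see whether such an extension promotes the area in equation \eqref{area} to the renormalized generalized entropy.
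\end{enumerate}

\appendix
\section{The Berry curvature in a homogeneous cosmology}\label{app}

In this appendix we exhibit the divergence of the unrenormalized Berry curvature and evaluate $\bF_\Sigma$ as a mode sum. Take $ds^2=-dt^2+a(t;\lambda)^2d\vec x^{\,2}$ on a three-torus of coordinate volume $\cV$, with a minimally coupled scalar of mass $m>0$. The real orthonormal Fourier modes have Lagrangians
\begin{equation}
L_p=\tfrac12a^3\big(\dot\phi_p^2-\nu_p^2\phi_p^2\big),\qquad\nu_p^2=\frac{p^2}{a^2}+m^2 .
\end{equation}
A centered pure Gaussian state with $\langle\phi_p^2\rangle=1/2u_p$ has the wavefunction
\begin{equation}
\psi_p\propto\exp\Big[-\tfrac12(u_p-ib_p)\phi_p^2\Big],\qquad b_p=-\frac{a^3\dot u_p}{2u_p},
\end{equation}
where $b_p$ is fixed by the Schr\"odinger equation. Its Berry connection is $-\delta b_p/4u_p$ up to an exact form, so its curvature is
\begin{equation}\label{fp}
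\bF_p=\frac{\delta(a^3\dot u_p)\cw\delta u_p}{8u_p^3}.
\end{equation}

We take Hadamard states for which $u_p$, with its derivatives in $t$ and $\lambda$, has the adiabatic expansion \cite{PF} at large $p$. This expansion begins with $u_p=a^3\nu_p\,(1+O(p^{-2}))$. Let $\bF_p^{(n)}$ be the resulting term of equation \eqref{fp} with $n$ time derivatives. Only odd $n$ occur, and $\bF_p^{(n)}=O(p^{-n})$. The first term is
\begin{equation}
\bF_p^{(1)}=\frac{1}{8a^2\nu_p}\Big(2+\frac{m^2}{\nu_p^2}\Big)^2\,\delta\dot a\cw\delta a .
\end{equation}
The Berry curvature of the wavefunctional $\prod_p\psi_p$ is therefore
\begin{equation}
\sum_{|p|<p_{\max}}\bF_p=\frac{\cV\,p_{\max}^2}{8\pi^2a}\,\delta\dot a\cw\delta a+o(p_{\max}^2).
\end{equation}
The leading coefficient is independent of the state, and the sum diverges on any family with $\delta\dot a\cw\delta a\neq0$, whether or not it solves equation \eqref{sce}. In terms of the physical cutoff $p_{\max}/a$, the divergence has the form of a shift of $1/G_N$ in the Einstein symplectic form $-(3\cV a/4\pi G_N)\,\delta\dot a\cw\delta a$.

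Now renormalize the stress tensor by fourth order adiabatic subtraction \cite{PF}, which is equivalent to a covariant point-splitting scheme \cite{dRNS}. In this scheme,
\begin{equation}\label{fFRW}
\bF_\Sigma=\lim_{\varepsilon\to0}\left[\sum_pe^{-\varepsilon p^2}\,\bF_p-\cV\int\frac{d^3p}{(2\pi)^3}\,e^{-\varepsilon p^2}\Big(\bF_p^{(1)}+\bF_p^{(3)}\Big)\right].
\end{equation}
The limit exists because $\bF_p-\bF_p^{(1)}-\bF_p^{(3)}=O(p^{-5})$ is summable, while the sum and the integral of the subtracted terms differ by a finite amount, by Poisson summation.

To verify equation \eqref{fFRW}, note that the Schr\"odinger equation for one mode gives
\begin{equation}
\frac{d}{dt}\,\bF_p=-\delta\cT_p\cw\delta a,\qquad\cT_p=\Big\langle\frac{\partial L_p}{\partial a}\Big\rangle .
\end{equation}
The adiabatic series solves the mode equation order by order, so it obeys the same relation order by order in time derivatives. Thus $\bF_p^{(1)}+\bF_p^{(3)}$ evolves with the terms of $\cT_p$ through fourth order, which are exactly those subtracted from the stress tensor. The right hand side of equation \eqref{fFRW} therefore obeys condition (c). It obeys (a) by inspection, and (b) because the subtractions vanish when $a(t)$ is independent of $\lambda$ near $\Sigma$. A past deformation can be chosen within this class of metrics, so the uniqueness argument of section \ref{sec:exist} identifies it with equation \eqref{def}.

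\end{document}
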